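\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Tight Approximation Bounds for Equitable Scheduling\\ on a Single Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \textsc{Equitable Scheduling}, each of $n$ clients submits one job per day to a single machine, and every client should be on time on as many days as possible. Heeger et al.\ gave an approximation algorithm for identical days and asked what can be achieved when the days differ. We answer this question with matching algorithms and NP-hardness results. Suppose that every client can be on time on $k$ days. For arbitrary processing times and deadlines, the number of days that can be guaranteed in polynomial time is $\lfloor k\cdot n^{-(1\pm o(1))/k}\rfloor$ if $k=o(\log n)$, and $k-\Theta(\sqrt{k\log n})$ if $\log n\le k\le n^{1-\eps}$ for a fixed $\eps>0$. In particular, getting every client on time even once changes from NP-hard to polynomial-time solvable at $k=(1\pm o(1))\ln n/\ln\ln n$. The lower bounds need only a single deadline. For unit jobs whose precedence constraints form disjoint paths, the threshold is $(1\pm o(1))\ln n$ instead, and we determine the exact approximation ratio for $k=a\ln n$ as a function of~$a$.
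\end{abstract}

\section{Introduction}

Choosing which jobs a single machine should finish on time is a classical scheduling task. For one batch of jobs, the number of tardy jobs can be minimized in polynomial time~\cite{Moore}, and maximizing the weight of the on-time jobs admits a fully polynomial-time approximation scheme~\cite{Sahni}. If the same clients return every day, however, then optimizing each day separately may turn away the same client again and again. Heeger et al.~\cite{HHMMNS} therefore introduced \textsc{Equitable Scheduling}, which asks for schedules for $m$~days under which each of $n$~clients is on time on at least $k$~days.

Their model started a line of work on fair repetitive scheduling, which now covers completion times, waiting times, lateness, and just-in-time jobs~\cite{HHIMS,HMNPS,KPS}. For the original objective, Heeger et al.\ solved the case of unit processing times exactly. They also showed that already $k=1$ is NP-hard with one deadline per day, and likewise with precedence constraints. When all days are identical and all jobs share a deadline, they compute a solution with $2\lfloor k/3\rfloor$ on-time days per client whenever $k$ days are possible. This special case is closely related to $k$-times bin packing~\cite{BRS}. They left open whether comparable guarantees exist when the days differ, both for single deadlines and for precedence constraints. We are not aware of any later progress on this question. The closest result we know concerns temporal elections, where one of several explicitly listed alternatives is selected per round. There, Elkind, Neoh, and Teh~\cite{ENT} use randomized rounding to approximate one plus the optimal~$k$ within a factor of $4\ln n$.

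The following situation shows where the difficulty lies. A laboratory machine can spend a day either on one long measurement or on many short ones. Each client with long measurements needs some days to itself, and such days are lost for everybody else. A client with short measurements comes only on certain days, and it is never served if all of them are given away. This accident becomes easier to avoid as $k$ grows and harder to avoid as $n$ grows. We determine the resulting trade-off.

\subsection{Three Variants and Their Gap Versions}

Write $[n]=\{1,\ldots,n\}$. There are $n\ge2$ clients and $m$ days. The job of client~$i$ on day~$j$ has a positive integer processing time $p_{i,j}$ and an integer deadline $d_{i,j}$. A \emph{schedule} for a day processes the $n$ jobs of that day in some order, starting at time zero. It \emph{satisfies} the clients whose jobs meet their deadlines. A set of schedules, one per day, is \emph{$k$-equitable} if it satisfies every client on at least $k$~days.

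\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
\textsc{Equitable Scheduling} (ES), optimization version:\\[5pt]
\begin{tabularx}{\textwidth}{@{}lX@{}}
Input: & Processing times $p_{i,j}$ and deadlines $d_{i,j}$ for all $i\in[n]$ and $j\in[m]$.\\
Task: & Find a $k$-equitable set of schedules with $k$ as large as possible.
\end{tabularx}
\end{minipage}}\end{center}

We denote the largest such $k$ by $\OPT$. We study three variants, named as in~\cite{HHMMNS}.
\begin{itemize}
\item In ES itself, processing times and deadlines are arbitrary.
\item In ESSD (single deadlines), all jobs of day~$j$ have the same deadline $d_j$.
\item In ESPC (precedence constraints), all jobs of day~$j$ have unit processing time and deadline~$d_j$, and the schedule has to respect a directed acyclic graph (DAG) $G_j$ on the clients. We speak of ESPC \emph{on paths} if every $G_j$ is a disjoint union of directed paths.
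\end{itemize}

Our lower bounds state that it is NP-hard to distinguish $\OPT\ge k$ from $\OPT<\ell$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm then finds $\ell$-equitable schedules whenever $k$-equitable ones exist. In such statements, $k$ and $\ell$ are functions of the number $n$ of clients. Integer functions are assumed to be computable in time polynomial in~$n$, and conditions on them only need to hold for large~$n$. All our algorithms and reductions are deterministic. Finally, we use the function
\[
I(\rho)=1-\rho+\rho\ln\rho\qquad(0\le\rho\le1,\ I(0)=1),
\]
which governs the lower tail of the Poisson distribution.

\subsection{Our Results}

Assume that $\OPT\ge k$, and fix $\eps\in(0,1)$.
\begin{itemize}
\item For ES, we compute in polynomial time an $\ell$-equitable set of schedules with
\[
\ell\ \ge\ \max\Bigl\{\Bigl\lfloor \tfrac{\eps}{22}\,k\,n^{-(1+\eps)/k}\Bigr\rfloor,\ \ k-\tfrac12-\sqrt{2k\ln n}\Bigr\}
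\]
(Theorem~\ref{thm:alg}).
\item Both terms are essentially optimal, already for ESSD. There are constants $C,c>0$, depending on~$\eps$, such that it is NP-hard to reach $Ck\,n^{-(1-\eps)/k}$ (Theorem~\ref{thm:small}) and, for $\ln n\le k\le n^{1-\eps}$, to reach $k-c\sqrt{k\ln n}$ (Theorem~\ref{thm:large}). Hence a constant-factor guarantee is possible exactly when $k=\Omega(\log n)$, and the threshold for satisfying every client once is $(1\pm\eps)\ln n/\ln\ln n$ (Corollary~\ref{cor:tight}).
\item For ESPC on paths and $k=(a+o(1))\ln n$, exceeding $\rho k$ is possible in polynomial time if $aI(\rho)>1$ and NP-hard if $aI(\rho)<1$ (Theorems~\ref{thm:paths} and~\ref{thm:pathsalg}). So the threshold for satisfying every client once is $(1\pm\eps)\ln n$. For $\ln n\le k\le n^{1-\eps}$, the optimal additive error is again $\Theta(\sqrt{k\log n})$.
\item For ESPC with arbitrary DAGs, a large $k$ does not help. Under the Exponential Time Hypothesis (ETH), there is no constant-factor approximation even if $k\ge n$ (Theorem~\ref{thm:dag}).
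\end{itemize}

The second term in the first item comes from standard tools, namely multiplicative weights~\cite{Young} and derandomized independent rounding~\cite{Raghavan,RT}. The results on paths show that these tools are optimal for that variant. The main new algorithmic step is a sequential rounding procedure (Lemma~\ref{lem:sweep}) that beats them for jobs with deadlines. Like earlier work on interval scheduling (see, e.g.,~\cite{BGNS}), it charges each conflict between two intervals to an endpoint.

Our reductions also have precursors. Days that hold either one long job or several short ones appear in~\cite{HHMMNS}, as does the simulation of long jobs by paths. The search for pairwise disagreeing neighbors in \textsc{Label Cover} goes back to Feige~\cite{Feige}. Hadamard matrices were used for the hardness of discrepancy by Charikar, Newman, and Nikolov~\cite{CNN}. Poisson distributions determine the approximability of coverage problems in which one sums over the elements~\cite{BFF}, whereas we take a minimum.

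\section{Arbitrary Processing Times and Deadlines}\label{sec:alg}

This section contains our algorithm for ES. We first compute a fractional solution and then round it in two different ways.

A \emph{fractional solution of value~$x$} lists $R$ schedules for each day such that every client is satisfied by at least $xR$ of these $mR$ schedules. Here $R$ and $xR$ are positive integers.

\begin{lemma}\label{lem:frac}
Given an instance of ES, or of ESPC on paths, and an integer $1\le k\le\OPT$, a fractional solution of value $k-\frac12$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Let $\gamma=1/(8m)$ and $R=32m^2\lceil\log_2 n\rceil$. For given client weights and a given day, we can find in polynomial time a schedule whose satisfied clients have at least $1-\gamma$ times the maximum possible weight. For ES, we use the approximation scheme of Sahni~\cite{Sahni}. For ESPC on paths, we have to select one prefix of each path with total length at most the deadline, and dynamic programming over the paths does this exactly.

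Start with weights $w_i=1$ and perform $R$ rounds. In each round, compute such a schedule for every day and add it to the list of that day. Let $g_i\in[0,m]$ be the number of these schedules that satisfy client~$i$, and multiply $w_i$ by $1-\gamma g_i/m$. All weights have polynomial encoding length.

Comparing with a $k$-equitable set of schedules shows that $\sum_i w_ig_i\ge(1-\gamma)k\sum_i w_i$ before each update. Hence the final weights sum to at most $n\exp(-\gamma(1-\gamma)Rk/m)$. Let $\bar g_i$ be the sum of $g_i$ over all rounds. Since $1-\gamma t\ge(1-\gamma)^t\ge\exp(-\gamma t/(1-\gamma))$ for $t\in[0,1]$, the final weight of~$i$ is at least $\exp(-\gamma\bar g_i/((1-\gamma)m))$. Together, these bounds give
\[
\frac{\bar g_i}{R}\ \ge\ (1-\gamma)^2k-\frac{m\ln n}{\gamma R}\ \ge\ k-2\gamma m-\frac14\ =\ k-\frac12. \qedhere
\]
\end{proof}

The first rounding treats the days independently, and it works for all variants.

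\begin{lemma}\label{lem:indep}
Given a fractional solution of value~$x$ and an integer $0\le h<x$ with $x\,I(h/x)>\ln n$, an $(h+1)$-equitable set of schedules can be computed in polynomial time. In particular, we can satisfy every client on at least $x-\sqrt{2x\ln n}$ days.
\end{lemma}

\begin{proof}
Pick one listed schedule for each day, uniformly and independently. Let $X_i$ be the number of days on which client~$i$ is satisfied. Put $z=h/x$ and $\Phi=z^{-h}\sum_i z^{X_i}$, where $0^0=1$. A client with $X_i\le h$ contributes at least one to~$\Phi$. As $X_i$ is a sum of independent indicators with mean at least~$x$,
\[
\E[\Phi]\ \le\ n\,z^{-h}e^{-(1-z)x}\ =\ n\,e^{-xI(z)}\ <\ 1.
\]
Conditional expectations of $\Phi$ are sums of explicit products. We can thus fix the days one by one without increasing the conditional expectation, and we end with $\Phi<1$.

For the last claim, note that $I(z)\ge(1-z)^2/2$. Hence every integer $h$ with $0\le h<x-\sqrt{2x\ln n}$ is admissible.
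\end{proof}

Independent rounding may miss a client completely with probability close to $e^{-x}$, so it needs $x>\ln n$. To do better, we let each client inspect its opportunities one after another and accept only $\ell$ of them. A client then fails only if nearly all of its opportunities are blocked by others. With random decisions, this has probability roughly $(\ell/x)^{x}$. The following proof makes the decisions deterministically.

\begin{lemma}\label{lem:sweep}
Consider a fractional solution of value~$x$ for an instance of ES. Let $\ell\ge1$ be an integer, let $h,b>0$ be rationals with $h+b+\ell-1\le x$, and let $\mu=\ell x/h$. If $n\,(e\mu/b)^b<1$, then an $\ell$-equitable set of schedules can be computed in polynomial time.
\end{lemma}

\begin{proof}
\emph{Options.} For every listed schedule and every client it satisfies, create an \emph{option}. The option records the client, the day, and the time interval $(s,t]$ in which the job is processed. Discard options until every client has exactly $xR$ of them. For a client~$i$ and an arbitrary option~$o$, let
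\[
c_i(o)=\frac1R\cdot\bigl|\{\text{options of $i$ on the day of $o$ whose right endpoint lies in the interval of $o$}\}\bigr|.
\]
A client has at most $R$ options per day, and on each day every point in time lies in the intervals of at most $R$ options. Therefore
\begin{equation}\label{eq:c}
0\le c_i(o)\le1\qquad\text{and}\qquad\sum_o c_i(o)\le xR.
\end{equation}

\emph{The sweep.} Every client gets $\ell$ \emph{agents}. Each agent~$a$ is initially \emph{active} and has a counter $\beta_a=\lceil hR\rceil$. We go through all options in order of nonincreasing right endpoint, and we offer each option to the agents of its client, one after another. At the time of an offer, the option is \emph{available} if its client has no accepted option on that day and its interval is disjoint from all intervals accepted on that day. Nothing happens if the agent is inactive or the option is unavailable. Otherwise, the agent either \emph{accepts} the option and becomes inactive, or \emph{declines} it and decreases $\beta_a$ by one. It has to accept if $\beta_a=1$. We specify the other decisions below.

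If all agents end up inactive, then every client has accepted options on $\ell$ different days, and the accepted intervals of each day are disjoint. Processing the corresponding jobs first, in the order of their intervals, meets their deadlines. This gives an $\ell$-equitable set of schedules.

Let $L_i$ be the sum of $c_i(o)$ over all options~$o$ accepted by any agent. We claim that $L_i>b$ if an agent of client~$i$ is still active at the end. This agent has declined fewer than $hR$ options. At most $(\ell-1)R$ options of~$i$ lie on days on which another agent of~$i$ accepts an option. This leaves more than $(x-h-\ell+1)R\ge bR$ options of~$i$, and each of them intersects an interval accepted earlier on the same day. By the order of the sweep, that interval contains the right endpoint of the option. The claim follows. It thus suffices to ensure $L_i\le b$ for all~$i$.

\emph{The decisions.} Let $\theta=b/\mu-1$, which is positive by assumption. Consider a client~$i$ and an agent~$a$ of any client. Let $S_{i,a}$ be the sum of $c_i(o)$ over those options~$o$ of $a$'s client that have not yet been offered to~$a$. Define
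\[
\varphi_{i,a}=\begin{cases}1+\theta\,S_{i,a}/\beta_a&\text{if $a$ is active,}\\ 1+\theta\,c_i(o)&\text{if $a$ has accepted $o$,}\end{cases}
\qquad\text{and}\qquad
\Phi=\sum_{i\in[n]}\prod_a\varphi_{i,a}.
\]
Initially, \eqref{eq:c} gives $\sum_aS_{i,a}/\beta_a\le\ell xR/(hR)=\mu$ for every~$i$. So $\Phi\le ne^{\theta\mu}\le ne^b$.

We show that $\Phi$ never has to increase. Offering $o$ to~$a$ affects only the factors $\varphi_{i,a}$ of this one agent. If $a$ is inactive or $o$ is unavailable, then none of them increases. If $a$ accepts because $\beta_a=1$, then none of them increases either, since $c_i(o)\le S_{i,a}$. Otherwise, suppose that $a$ accepts with probability $1/\beta_a$. For every~$i$, the expected new value of $\varphi_{i,a}$ is
\[
\frac1{\beta_a}\bigl(1+\theta c_i(o)\bigr)+\frac{\beta_a-1}{\beta_a}\Bigl(1+\theta\,\frac{S_{i,a}-c_i(o)}{\beta_a-1}\Bigr)=1+\theta\,\frac{S_{i,a}}{\beta_a},
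\]
which is its old value. Hence one of the two decisions does not increase~$\Phi$. We evaluate $\Phi$ for both, in polynomial time, and take such a decision.

We have $1+\theta c\ge(1+\theta)^c$ for $c\in[0,1]$, and all factors are at least one. At the end, every client~$i$ thus satisfies
\[
(b/\mu)^{L_i}\ \le\ \prod_a\varphi_{i,a}\ \le\ \Phi\ \le\ ne^b\ <\ (b/\mu)^b.
\]
Hence $L_i<b$, as required.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $\eps\in(0,1]$ be rational. Given an instance of ES and an integer $1\le k\le\OPT$, one can compute in polynomial time an $\ell$-equitable set of schedules with
\[
\ell\ \ge\ \max\Bigl\{\Bigl\lfloor \tfrac{\eps}{22}\,k\,n^{-(1+\eps)/k}\Bigr\rfloor,\ \ k-\tfrac12-\sqrt{2k\ln n}\Bigr\}.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:frac} gives a fractional solution of value $x=k-\frac12$, and Lemma~\ref{lem:indep} yields the second term. Now let $\ell$ be the first term, and assume that $\ell\ge1$. Put $h=\eps k/4$ and $b=k/(1+\eps)$. Since $b\le k-\eps k/2$ and $\ell\le\eps k/22$, we have $h+b+\ell-1\le x$. Moreover, $\mu=\ell x/h\le4\ell/\eps$, and so
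\[
\frac{e\mu}{b}\ \le\ \frac{8e\,\ell}{\eps k}\ <\ \frac{22\,\ell}{\eps k}\ \le\ n^{-1/b}.
\]
Thus Lemma~\ref{lem:sweep} applies. We return the better of the two solutions.
\end{proof}

There is no need to know $\OPT$, since we can try all values of the integer parameters up to~$m$ and keep the best result. Theorem~\ref{thm:alg} also holds for fair repetitive interval scheduling~\cite{HHIMS}, where each job must be processed in a prescribed interval. The weighted problem for one day is polynomial-time solvable there, and Lemma~\ref{lem:sweep} produces disjoint intervals.

\section{Single Deadline on Each Day}\label{sec:essd}

We now show that Theorem~\ref{thm:alg} is essentially optimal, even if all jobs on all days have the same deadline.

\subsection{Hardness Results}

Our reductions pass through an intermediate problem. A \emph{choice instance} consists of days, labels, and clients, and each client \emph{requests} at most one label on each day. A \emph{labeling} assigns a label to every day. It \emph{serves} a client on a day if that day gets the label the client requests. We write $\val$ for the largest $k$ such that some labeling serves every client on at least $k$ days. A \emph{switch instance} is a choice instance with the two labels \emph{open} and \emph{closed} in which, on each day, exactly one client requests closed. This client \emph{owns} the day.

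\begin{lemma}\label{lem:switch}
Given a switch instance with at most $n$ clients and an integer~$k$, one can construct, in time polynomial in its size, $n$, and~$k$, an instance of ESSD with exactly $n$ clients and $\min\{\OPT,k\}=\min\{\val,k\}$. All deadlines equal~$n$, and all processing times are in $\{1,n,n+1\}$.
\end{lemma}

\begin{proof}
Add dummy clients until there are $n$ clients. On each day of the switch instance, the owner has processing time~$n$, the clients requesting open have processing time~$1$, and all others have processing time $n+1$. A schedule can satisfy the owner, or all clients requesting open, but it cannot satisfy clients of both kinds or any other client. Finally, add $k$ days on which the dummy clients have processing time~$1$ and all others have processing time $n+1$.
\end{proof}

An instance of \textsc{Label Cover} consists of a bipartite graph with sides $U$ and~$V$, an alphabet~$[q]$, and a map $\pi_{uv}\colon[q]\to[q]$ for each edge $uv$ with $u\in U$ and $v\in V$. An assignment $f\colon U\cup V\to[q]$ satisfies the edge $uv$ if $\pi_{uv}(f(u))=f(v)$. We use the following standard consequence of the PCP theorem and parallel repetition.

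\begin{theorem}[\cite{ALMSS,Feige,Raz}]\label{thm:lc}
For every $\delta>0$ there are constants $q$ and $D$ such that the following holds for \textsc{Label Cover} instances with alphabet $[q]$ in which all vertices of~$V$ have degree~$D$. It is NP-hard to distinguish instances in which some assignment satisfies all edges from instances in which no assignment satisfies more than a $\delta$-fraction of the edges.
\end{theorem}

Below, $N$ denotes the number of vertices of the \textsc{Label Cover} instance, or the length of the formula, from which we reduce. We assume that $N$ is sufficiently large. We begin with small values of~$k$.

\begin{theorem}\label{thm:small}
For every $\eps\in(0,1)$ there is an integer $C\ge3$ with the following property. If $k$ and $\ell$ are integer functions with $1\le\ell\le k$ and $\ell\ge Ck\,n^{-(1-\eps)/k}$, then it is NP-hard to distinguish $\OPT\ge k$ from $\OPT<\ell$ for ESSD.
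\end{theorem}

\begin{proof}
Let $r=\lceil2/\eps\rceil$, so that $(1-\eps)\frac{r}{r-1}\le1-\frac\eps2$. We reduce from \textsc{Label Cover} with $\delta=1/r$ and set $C=3(q+r)$. Let $n$ be a fixed power of~$N$ with $n\ge N^{4/\eps}$. Note that $k\le\ln n$, because $e\le Ck/\ell\le n^{1/k}$. Put
\[
t=\Bigl\lceil\frac{k}{r-1}\Bigr\rceil,\qquad g=\Bigl\lceil\frac{tq}{\ell}\Bigr\rceil,\qquad M=gk.
\]
A \emph{star} consists of a vertex $v\in V$ and pairs $(u_1,a_1),\ldots,(u_r,a_r)$ such that all $u_s$ are neighbors of~$v$ and the labels $\pi_{u_sv}(a_s)$ are pairwise distinct. We construct a switch instance.
\begin{itemize}
\item There is a day $(u,a,c)$ for every $u\in U$, $a\in[q]$, and $c\in[M]$.
\item Partition $[M]$ into $g$ blocks of size~$k$. For every $u\in U$ and every block, one client owns all days $(u,a,c)$ with $a\in[q]$ and $c$ in this block.
\item For every star and all $t$-element sets $K_1,\ldots,K_r\subseteq[M]$, one \emph{star client} requests open on the days $(u_s,a_s,c)$ with $s\in[r]$ and $c\in K_s$.
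\end{itemize}
Since $M/t\le qk/\ell+k/t\le(q+r)k/\ell$, we have $\binom Mt\le(eM/t)^t\le(Ck/\ell)^t$. Using $tr\le\frac{kr}{r-1}+r$, the number of star clients is at most
\[
N(Dq)^r\,(Ck/\ell)^{tr}\ \le\ N(Dq)^r\cdot n^{1-\eps/2}\cdot(Ck)^r\ =\ o(n).
\]
There are at most $Ng=o(n)$ owners. So the construction takes polynomial time, and Lemma~\ref{lem:switch} turns it into an instance of ESSD with $n$ clients.

$(\Rightarrow)$: Let $f$ satisfy all edges, and close day $(u,a,c)$ if and only if $a=f(u)$. Every owner is served on $k$ days. In a star at~$v$, the equality $a_s=f(u_s)$ implies $\pi_{u_sv}(a_s)=f(v)$, so it holds for at most one index~$s$. Hence every star client is served on at least $(r-1)t\ge k$ days.

$(\Leftarrow)$: Suppose that a labeling serves every client on at least $\ell$ days. For each $u\in U$, at least $g\ell\ge tq$ of the days $(u,a,c)$ are closed. So there is a label $f(u)$ such that at least $t$ of the days $(u,f(u),c)$ are closed. If some $v\in V$ had $r$ neighbors~$u$ with pairwise distinct values $\pi_{uv}(f(u))$, then one of the corresponding star clients would find all of its days closed. This is impossible as $\ell\ge1$. Thus at most $r-1$ distinct values occur at each~$v$. Choosing the most frequent one as $f(v)$ satisfies at least a fraction $1/(r-1)>\delta$ of the edges.
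\end{proof}

For larger $k$, we create $2k$ days for each literal of a formula and force these days to be nearly all open or nearly all closed. To this end, we need a small family of sets that detects every mixed pattern.

\begin{lemma}\label{lem:family}
There are constants $\gamma\in(0,1]$ and $\Lambda\ge1$ such that the following holds for all integers $1\le T\le k$. In time polynomial in $k$ and $2^T$, one can construct a family $\mathcal F$ of at most $k2^{\Lambda T}$ subsets of $[2k]$, each of size~$k$, such that for every $B\subseteq[2k]$ with $k/6\le|B|\le11k/6$, some $F\in\mathcal F$ has
\[
|B\cap F|\ \ge\ |B|/2+\gamma\sqrt{kT}.
\]
\end{lemma}

\begin{proof}
We use explicit expanders: there are constants $d_0\ge h_0>0$ such that, on any number of vertices, one can construct in polynomial time a $d_0$-regular multigraph in which at least $h_0|S|$ edges leave every set~$S$ of at most half of the vertices (see, e.g.,~\cite[Lemma~2.1]{Dinur}).

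\emph{Pairings.} Take an expander on $[2k]$ and greedily partition its non-loop edges into $2d_0$ matchings. Extend each matching to a partition of $[2k]$ into $k$ ordered pairs. At least $h_0k/6$ edges leave~$B$. So in one of these pairings, at least $\alpha k$ pairs have exactly one element in~$B$, where $\alpha=h_0/(12d_0)$.

A pairing and a vector $y\in\{-1,1\}^k$ define a set $F$ that contains the first element of the $t$th pair if $y_t=1$, and the second element otherwise. Let $z_t$ be the indicator that the first element is in~$B$ minus the indicator that the second element is in~$B$. Then $|B\cap F|=(|B|+\langle y,z\rangle)/2$. It therefore suffices to construct $k2^{O(T)}$ sign vectors such that, for every $z\in\{-1,0,1\}^k$ with at least $\alpha k$ nonzero entries, one of them has $\langle y,z\rangle=\Omega(\sqrt{kT})$.

\emph{Sign vectors.} Let $L$ be the power of two with $k/T\le L<2k/T$. We work with vectors made of $T$ blocks of length~$L$, padding $z$ with zeros and truncating $y$ at the end. Take a Hadamard matrix of order~$L$ and an expander whose vertices are its rows. Let $\kappa$ be an integer constant with $(1+h_0/d_0)^\kappa\ge8$. A vector $y$ is specified by a start row, by $T$ walks from this row of total length at most $2\kappa T$, and by $T$ signs. Its $b$th block is the last row of the $b$th walk, multiplied by the $b$th sign. The walks can be encoded by a word of length at most $(2\kappa+1)T$ over $d_0+1$ symbols. Hence there are $k2^{O(T)}$ such vectors.

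\emph{Analysis.} Let $z^1,\ldots,z^T$ be the blocks of~$z$, and put $\sigma=\sqrt{\alpha L}/2$. Call block~$b$ \emph{heavy} if $\|z^b\|_2^2\ge\sigma^2$. Since $z$ has at least $\alpha TL/2$ nonzero entries, at least $\alpha T/4$ blocks are heavy. For each heavy block~$b$ there is an integer $s_b\ge1$ such that the set $W_b$ of rows $w$ with $|\langle w,z^b\rangle|\ge2^{s_b-2}\sigma$ contains at least a fraction $8^{-s_b}$ of all rows. Otherwise, the average of $\langle w,z^b\rangle^2$ over all rows would be at most
\[
\frac{\sigma^2}{4}+\sum_{s\ge1}8^{-s}\,(2^{s-1}\sigma)^2=\frac{\sigma^2}{2},
\]
whereas this average equals $\|z^b\|_2^2$ by orthogonality.

We always choose the signs so that every block contributes a nonnegative amount to $\langle y,z\rangle$. If some heavy block has $s_b\ge T$, then we start at a row in $W_b$ and use empty walks. This gives $\langle y,z\rangle\ge2^{T-2}\sigma\ge T\sigma/2$.

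Now suppose that $s_b<T$ for all heavy blocks. A ball around $W_b$ grows by a factor of at least $1+h_0/d_0$ per step until it contains more than half of the rows. So at least half of the rows are within distance $\kappa s_b$ of~$W_b$. By averaging, one start row has this property for at least $\alpha T/8$ heavy blocks. Select such blocks one at a time until their values $s_b$ sum to at least $\alpha T/8$. The sum is then at most $2T$. Walk to $W_b$ in each selected block, and use empty walks in the other blocks. The total length is at most $2\kappa T$, and
\[
\langle y,z\rangle\ \ge\ \sum_{b\text{ selected}}2^{s_b-2}\sigma\ \ge\ \sum_{b\text{ selected}}\frac{s_b\sigma}{2}\ \ge\ \frac{\alpha T\sigma}{16}.
\]
As $T\sigma\ge\sqrt{\alpha kT}/2$, in both cases the lemma holds with $\gamma=\alpha^{3/2}/64$.
\end{proof}

\begin{theorem}\label{thm:large}
For every $\eps\in(0,1)$ there is a constant $c>0$ with the following property. If $k$ is an integer function with $1\le k\le n^{1-\eps}$, then it is NP-hard to distinguish $\OPT\ge k$ from $\OPT<k-c\sqrt{k\min\{k,\ln n\}}$ for ESSD.
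\end{theorem}

\begin{proof}
We reduce from \textsc{3-Sat}. Let $n$ be a fixed power of~$N$ with $n\ge N^{4/\eps}$. Fix a rational constant $0<\xi\le\eps/(2\Lambda)$ and put $T=\min\{k,\lfloor\xi\log_2n\rfloor\}$. Let $\mathcal F$ be the family from Lemma~\ref{lem:family}, and let $\Delta=\gamma\sqrt{kT}/3$. Then $\Delta\le k/3$, and $\Delta\ge c\sqrt{k\min\{k,\ln n\}}$ for a suitable $c>0$. Split $[2k]$ into two \emph{halves} of size~$k$. We construct a switch instance.
\begin{itemize}
\item For every literal~$y$, there are $2k$ days $(y,t)$ with $t\in[2k]$.
\item For every variable~$y$ and every half~$K$, one client owns the days $(y,t)$ and $(\bar y,t)$ with $t\in K$.
\item For every clause, one \emph{clause client} requests open on all days of its literals.
\item For every literal~$y$, every $F\in\mathcal F$, and every half~$K$, one \emph{test client} requests open on the days $(y,t)$ with $t\in F$ and on the days $(\bar y,t)$ with $t\in K$.
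\end{itemize}
There are $O(Nk2^{\Lambda T})=O(n^{1-\eps/4})$ clients, so Lemma~\ref{lem:switch} applies.

$(\Rightarrow)$: Given a satisfying assignment, open exactly the days of the true literals. Owners and test clients are served on $k$ days, and clause clients on at least $2k$ days.

$(\Leftarrow)$: Suppose that a labeling serves every client on at least $k-\Delta$ days. Let $B_y$ be the set of all~$t$ such that $(y,t)$ is closed. The two owners of each variable ensure that
\begin{equation}\label{eq:owners}
|B_y|+|B_{\bar y}|\ \ge\ 2(k-\Delta).
\end{equation}
Assume that $k/6\le|B_y|\le11k/6$ for some literal~$y$. Choose $F\in\mathcal F$ with $|B_y\cap F|\ge|B_y|/2+3\Delta$, and a half $K$ with $|B_{\bar y}\cap K|\ge|B_{\bar y}|/2$. By~\eqref{eq:owners}, at least $k+2\Delta$ of the $2k$ days of the corresponding test client are closed. It is served on at most $k-2\Delta$ days, a contradiction.

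Hence every literal either has fewer than $k/6$ closed days, in which case we call it \emph{true}, or it has fewer than $k/6$ open days. By~\eqref{eq:owners}, a literal and its negation are not both true. Every clause client is served on at least $k-\Delta>3\cdot k/6$ days, so every clause contains a true literal. The formula is satisfiable.
\end{proof}

\subsection{Matching Bounds}

Comparing these lower bounds with Theorem~\ref{thm:alg} gives the exact threshold for satisfying every client once. It also shows that the best approximation ratio is $\exp(\Theta(\lambda+\sqrt\lambda))$, where $\lambda=(\ln n)/k$.

\begin{corollary}\label{cor:tight}
Let $\eps\in(0,1)$. The following statements hold for both ES and ESSD.
\begin{enumerate}
\item If $\OPT\ge(1+\eps)\frac{\ln n}{\ln\ln n}$ and $n$ is sufficiently large, then a $1$-equitable set of schedules can be computed in polynomial time. If $1\le k\le(1-\eps)\frac{\ln n}{\ln\ln n}$, then it is NP-hard to distinguish $\OPT\ge k$ from $\OPT=0$.
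\item If $\OPT\ge k\ge1$, then a $\lfloor ke^{-13(\lambda+\sqrt\lambda)}\rfloor$-equitable set of schedules can be computed in polynomial time. There is a constant $c'>0$ such that, for $1\le k\le n^{1-\eps}$, it is NP-hard to distinguish $\OPT\ge k$ from $\OPT<ke^{-c'(\lambda+\sqrt\lambda)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $\eps$ is rational. For the first statement, apply Theorems~\ref{thm:alg} and~\ref{thm:small} with $\eps/2$. If $k\ge(1+\eps)\frac{\ln n}{\ln\ln n}$, then $kn^{-(1+\eps/2)/k}$ tends to infinity. If $k\le(1-\eps)\frac{\ln n}{\ln\ln n}$, then $kn^{-(1-\eps/2)/k}$ tends to zero, so we may take $\ell=1$.

For the second statement, apply Theorem~\ref{thm:alg} with parameter~$1$. If $\lambda\le1/16$, then its second term is at least $k(1-2\sqrt\lambda)\ge ke^{-4\sqrt\lambda}$. If $\lambda>1/16$, then its first term suffices, because $1/22\ge e^{-13\sqrt\lambda}$.

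For the hardness, let $C$ be the constant of Theorem~\ref{thm:small} for parameter $1/2$, and let $\lambda_0=4\ln C$. Both reductions accept any sufficiently large fixed power~$n$ of the input size. So we may fix $n$ first and then choose between them. If $\lambda\ge\lambda_0$, then we use Theorem~\ref{thm:small} with $\ell=\lceil Cke^{-\lambda/2}\rceil$, and $\OPT<\ell$ implies $\OPT<ke^{-\lambda/4}\le ke^{-(\lambda+\sqrt\lambda)/8}$. If $\lambda<\lambda_0$, then Theorem~\ref{thm:large} gives the bound $\OPT<k(1-c\min\{1,\sqrt\lambda\})$, and $\min\{1,\sqrt\lambda\}\ge(\lambda+\sqrt\lambda)/(2\lambda_0)$.
\end{proof}

\section{Precedence Constraints}\label{sec:espc}

We turn to ESPC. Already on paths, this variant is harder to approximate than ES, and independent rounding turns out to be optimal.

\subsection{Hardness Results}

Paths can simulate every choice instance, and not only switch instances.

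\begin{lemma}\label{lem:choice}
Let $n\ge q+3$. Given a choice instance with $q$ labels and at most $n/(q+3)$ clients, and an integer~$k$, one can construct, in time polynomial in its size, $n$, and~$k$, an instance of ESPC with exactly $n$ clients and $\min\{\OPT,k\}=\min\{\val,k\}$. Every DAG consists of at most $q+1$ disjoint paths.
\end{lemma}

\begin{proof}
Let $s=\lfloor n/(q+3)\rfloor$. Add dummy clients until there are $n$ clients, so that there are at least $(q+2)s$ dummies. Each day of the choice instance gets deadline $2s$. For each label, its DAG has a path with $s$ dummies followed by the clients requesting that label. One further path has the remaining dummies, at least $2s$ of them, followed by the clients without a request. The latter clients cannot be satisfied. Satisfying original clients on two different paths would take at least $2s+2$ time units. On the other hand, all clients requesting the same label can be satisfied together. Finally, add $k$ days with a single path that begins with all dummies, where the deadline is the number of dummies.
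\end{proof}

The switch instance in the proof of Theorem~\ref{thm:large} has $o(n)$ clients. Applying Lemma~\ref{lem:choice} to it gives the following.

\begin{corollary}\label{cor:pathslarge}
Theorem~\ref{thm:large} also holds for ESPC, even if every DAG consists of at most three disjoint paths.
\end{corollary}

For $k=\Theta(\log n)$, we obtain the exact constants.

\begin{theorem}\label{thm:paths}
Let $a>0$ and a rational $\rho\in[0,1)$ satisfy $aI(\rho)<1$, and let $k=(a+o(1))\ln n$ be an integer function. It is NP-hard to distinguish $\OPT\ge k$ from $\OPT\le\rho k$ for ESPC, even if every DAG consists of a constant number of disjoint paths.
\end{theorem}

\begin{proof}
Choose rational constants $\delta\in(0,1/4)$ and $\eta>0$ such that $a(I(\rho)+\delta')\le1-3\eta$, where $1+\delta'=(1+\delta)/(1-2\delta)$. We reduce from \textsc{Label Cover} with this~$\delta$. Let $n=N^{\lceil1/\eta\rceil}$, $h=\lfloor\rho k\rfloor$, and $M=\lceil2kq^2/\delta\rceil$. Our choice instance has label set $[q]$ and a day $(u,c)$ for every $u\in U$ and $c\in[M]$.

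Fix $v\in V$. Its \emph{local days} are the $DM$ days $(u,c)$ where $u$ is a neighbor of~$v$. If such a day has label~$\alpha$, then we call $\pi_{uv}(\alpha)$ its \emph{projection}. A labeling of the local days is
\begin{itemize}
\item \emph{consistent} if days with the same~$u$ have the same label and all local days have the same projection, and
\item \emph{spread} if no projection occurs on more than a $\delta$-fraction of the local days.
\end{itemize}
A \emph{pattern} at~$v$ is a potential client that makes requests only on local days. It is \emph{safe} if every consistent labeling serves it at least $k$ times. It \emph{defeats} a labeling that serves it at most $h$ times. We first show that there is a random safe pattern that defeats each spread labeling with probability at least $n^{-1+2\eta}$.

\emph{A random pattern.} For every \emph{slot} $(\tau,b)\in[k]\times[q]$, pick a neighbor $u$ of~$v$ uniformly and independently. Then go through the slots. For a slot $(\tau,b)$ with neighbor~$u$, and for each label $\alpha$ with $\pi_{uv}(\alpha)=b$, pick $c\in[M]$ uniformly among the indices that have not been picked before, and request $\alpha$ on day $(u,c)$. At most $kq^2$ indices are picked. A consistent labeling with projection $b^*$ serves exactly one request in each of the $k$ slots $(\tau,b^*)$. So the pattern is always safe.

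Now fix a spread labeling, and let $X$ be the number of served requests. Let $p_u(\alpha)$ be the fraction of the days $(u,c)$ that have label~$\alpha$. Condition on the chosen neighbors. Whatever the earlier indices are, a request for $\alpha$ at~$u$ is served with probability at most $p_u(\alpha)M/(M-kq^2)\le(1+\delta)p_u(\alpha)$. So $X$ is stochastically dominated by a sum of independent indicators, one per request, with means $\min\{1,(1+\delta)p_u(\alpha)\}$. Group these indicators by slot and remove the conditioning. We find that $X$ is dominated by $\sum_{\tau,b}Y_{\tau,b}$, where the $Y_{\tau,b}$ are independent nonnegative integer variables with
\[
\E[Y_{\tau,b}]\ \le\ w_b:=(1+\delta)\cdot(\text{fraction of local days with projection }b).
\]
We have $\sum_bw_b=1+\delta$, and $w_b\le2\delta$ because the labeling is spread.

Since $\Pr[Y_{\tau,b}\ge1]\le w_b$, we can represent $Y_{\tau,b}$ as a product $A_{\tau,b}Z_{\tau,b}$, with all factors independent. Here $A_{\tau,b}$ is an indicator with mean $w_b$, and $Z_{\tau,b}$ takes each value $y\ge1$ with probability $\Pr[Y_{\tau,b}=y]/w_b$ and is zero otherwise (always zero if $w_b=0$). Then $\E[Z_{\tau,b}]\le1$. Conditioned on any outcome of the $A_{\tau,b}$ with $\sum A_{\tau,b}\le h$, the sum $\sum Y_{\tau,b}$ has mean at most~$h$. By Markov's inequality, it is then at most $h$ with probability at least $1/(h+1)$.

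An indicator with mean $w\le2\delta$ is dominated by a Poisson variable with mean $-\ln(1-w)\le w/(1-2\delta)$. Hence $\sum A_{\tau,b}$ is dominated by a Poisson variable with mean $(1+\delta')k$. Using Stirling's formula, we obtain
\[
\Pr[X\le h]\ \ge\ \frac{1}{h+1}\cdot e^{-(1+\delta')k}\,\frac{k^h}{h!}\ \ge\ \exp\bigl(-k(I(\rho)+\delta')-O(\log k)\bigr)\ \ge\ n^{-1+2\eta}.
\]

\emph{The clients.} There are $q^{DM}$ labelings of the local days and $(q+1)^{DM}$ patterns. Both numbers are polynomial in~$n$, because $M=O(\log n)$. So we can enumerate all spread labelings and all safe patterns. Repeatedly select a safe pattern that defeats as many of the not yet defeated spread labelings as possible. By averaging, each step defeats at least a fraction $n^{-1+2\eta}$ of them. After $O(n^{1-2\eta}\log n)$ steps, none is left. We do this for every $v\in V$ and create one client for each selected pattern. There are $O(n^{1-\eta}\log n)$ clients in total, so Lemma~\ref{lem:choice} applies.

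$(\Rightarrow)$: If $f$ satisfies all edges, then give each day $(u,c)$ the label $f(u)$. This labeling is consistent at every~$v$. All clients are safe patterns, so $\val\ge k$.

$(\Leftarrow)$: Suppose that a labeling serves every client more than $h$ times. Then it is not spread at any~$v$. Let $f(v)$ be a projection that occurs on more than a $\delta$-fraction of the local days of~$v$. For $u\in U$, let $f(u)$ be the label of $(u,c)$ for a uniformly random~$c$. In expectation, $f$ satisfies more than a $\delta$-fraction of the edges at each~$v$, and hence of all edges.
\end{proof}

With arbitrary DAGs, even a large optimum does not lead to a good approximation. The proof combines the vertex and edge clients of the \textsc{Clique} reduction in~\cite{HHMMNS} with a rotation of roles over the days.

\begin{theorem}\label{thm:dag}
Assuming ETH, there is a constant $c>0$ such that no polynomial-time algorithm approximates ESPC within a factor of $n^{1/(\log\log n)^c}$, even on instances with $\OPT\ge n$.
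\end{theorem}

\begin{proof}
For a graph on $N$ vertices and an integer $h\ge2$, let $\nu$ be the largest number of edges induced by $h$ vertices. Manurangsi~\cite{Manurangsi} showed that, assuming ETH, there is a constant $c_0>0$ such that no polynomial-time algorithm distinguishes $\nu=\binom h2$ from $\nu\le\binom h2/N^{1/(\log\log N)^{c_0}}$.

Let the edges be $e_0,\ldots,e_{f-1}$. We create \emph{edge clients} $0,\ldots,f-1$ and, for every vertex, $f+1$ \emph{vertex clients}. Thus $N\le n\le N^3$. On each day $j\in[nf]$, the clients of each vertex form a path. Edge client~$i$ is a successor of the last clients on the paths of both endpoints of $e_{(i+j)\bmod f}$. The deadline is $h(f+1)+f$. On $nf$ further days, all vertex clients and no edge clients can be satisfied, as in Lemma~\ref{lem:choice}.

On each of the first $nf$ days, at most $h$ vertex paths are completed on time, so at most $\nu$ edge clients are satisfied. Averaging over the edge clients gives $\OPT\le n\nu$. Conversely, fix $h$ vertices that induce $\nu$ edges. On each of these days, process their paths and then the clients that currently represent the induced edges. Each edge client represents each edge on $n$ days, so $\OPT=n\nu$. The theorem follows with $c=c_0+1$.
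\end{proof}

\subsection{Algorithmic Result}

The first two lemmas of Section~\ref{sec:alg} match the lower bounds for paths.

\begin{theorem}\label{thm:pathsalg}
Given an instance of ESPC on paths with $\OPT\ge k\ge1$, one can satisfy every client on at least $k-\frac12-\sqrt{2k\ln n}$ days in polynomial time. Moreover, let $a>0$ and a rational $\rho\in[0,1)$ satisfy $aI(\rho)>1$. If $k=(a+o(1))\ln n$ and $n$ is sufficiently large, then one can satisfy every client on more than $\rho k$ days in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:frac} and~\ref{lem:indep} with $x=k-\frac12$. For the second claim, take $h=\lfloor\rho k\rfloor$. Since $I$ is continuous, $x\,I(h/x)=(aI(\rho)+o(1))\ln n$, which exceeds $\ln n$ for large~$n$.
\end{proof}

Taking $\rho=0$ in Theorems~\ref{thm:paths} and~\ref{thm:pathsalg} shows that the threshold for satisfying every client once is $(1\pm\eps)\ln n$. For $a>1$, the best achievable fraction of~$k$ is the unique $\rho\in(0,1)$ with $a(1-\rho+\rho\ln\rho)=1$.

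The same conclusions hold for the egalitarian welfare in temporal elections~\cite{ENT}. Choice instances are temporal elections, and Lemmas~\ref{lem:frac} and~\ref{lem:indep} apply to all such elections because the weighted problem for one round is trivial. In particular, we obtain a constant fraction of the optimum once it exceeds $(1+\eps)\ln n$. So the factor $4\ln n$ mentioned in the introduction improves to $(1+\eps)\ln n$ for large~$n$, and achieving $(1-\eps)\ln n$ is NP-hard.

\section{Conclusion}

When the days differ, the approximability of equitable scheduling depends on how the optimum compares with $\log n$. Deadlines and paths of precedence constraints both lead to an optimal additive error of $\Theta(\sqrt{k\log n})$ for $\log n\le k\le n^{1-\eps}$. They behave differently for small~$k$, where the thresholds are $\ln n/\ln\ln n$ and $\ln n$, respectively.

Some questions remain. For ES and ESSD with $k=a\ln n$, we determine the logarithm of the best ratio only up to a constant factor, and it would be interesting to find the exact curve, as we did for paths. Our lower bounds for these variants do not cover $k\ge n^{1-o(1)}$, where methods from discrepancy theory may improve on independent rounding. Finally, we have no algorithm that matches Theorem~\ref{thm:dag}, and the reduction shows that such an algorithm would also approximate \textsc{Densest $k$-Subgraph}.

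\end{document}
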